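\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\tW}{\tilde W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two-sided Bruhat quotients]{Topology of Two-Sided Bruhat Quotients and Non-Shellability of Kottwitz--Rapoport and Ekedahl--Oort Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homotopy types occur, up to suspension, among the open intervals of the Bruhat order on parabolic double cosets $W_I\backslash W/W_J$. Each such interval is Alexander dual to an explicit order ideal in a single double coset. If $I$ or $J$ has at most one element, the interval is contractible or a homotopy sphere, which extends a theorem of Bj\"orner and Wachs. In general there is no restriction: every finite simplicial complex occurs up to suspension, already for symmetric groups, and the M\"obius function is unbounded and $\#P$-hard to compute. The same holds for degenerations of type $A$ quiver representations and for Kottwitz--Rapoport strata at parahoric level. We also prove that the closure orders of EKOR strata and of Ekedahl--Oort strata need not be Cohen--Macaulay.
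\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The Bruhat order and its quotients}
Let $(W,S)$ be a Coxeter system. For $J\subseteq S$, the Bruhat order descends to $W/W_J$, and the topology of this poset is well understood. Verma \cite{Ve} and Deodhar \cite{De} computed its M\"obius function, which takes only the values $0,\pm1$. Bj\"orner and Wachs \cite{BW82} proved that its open intervals are shellable spheres or balls.

The Bruhat order also descends to the two-sided quotient $W_I\backslash W/W_J$. This poset records the closure relations among the orbits of a parabolic or parahoric subgroup on a partial flag variety. It need not be graded, and much less is known about it; see \cite{St05}. The best studied case is the dominance order on dominant coweights, a two-sided quotient of an affine Weyl group. In type $A$, Brylawski \cite{Br} showed that its M\"obius function takes the values $0,\pm1$, and the open intervals are contractible or homotopy spheres \cite[\S8]{BW97}. For any irreducible root system, Stembridge \cite{St98} proved that the M\"obius function takes values in $\{0,\pm1,\pm2\}$.

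These results leave open the problem of describing the M\"obius function and the topology of a general two-sided quotient. We know of no earlier answer, or published conjectural answer, even for the symmetric group.

\subsection{Stratifications at parahoric level}
The problem also arises for Shimura varieties. G\"ortz \cite{Go} conjectured a shellability property of the admissible set $\Adm(\mu)$. This was proved at Iwahori level by He and Yu \cite{HY}. He, Schremmer and Yu \cite{HSY} extended it to the one-sided quotient of $\Adm(\mu)$ at any parahoric level $K$.

The special fiber of a Shimura variety of level $K$ carries two standard stratifications \cite{HR}, and neither is ordered by this one-sided Bruhat order. The Kottwitz--Rapoport (KR) strata are indexed by a two-sided quotient of $\Adm(\mu)$. The Ekedahl--Kottwitz--Oort--Rapoport (EKOR) strata are ordered by a twisted Bruhat order. At hyperspecial level they are the Ekedahl--Oort (EO) strata. One may ask whether shellability, or some topological consequence of it, extends to these posets.

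\subsection{Main results}
We identify $W_I\backslash W/W_J$ with the set $D={}^IW^J$ of minimal representatives. For $u<w$ in $D$, let $(u,w)_D$ be the open interval in $D$, and put
$$d=\ell(w)-\ell(u),\qquad B(u,w)=\{z\in W_IuW_J\mid u<z\le w\}.$$

\begin{introthm}[Theorems \ref{thm:dual} and \ref{thm:tame}]
The interval $(u,w)_D$ is homotopy equivalent to the complement of $B(u,w)$ in a sphere of dimension $d-2$. If $\min(|I|,|J|)\le1$, then it is contractible or homotopy equivalent to $S^{d-2}$ or $S^{d-3}$.
\end{introthm}

Our main theorem says that no classification of this kind holds in general.

\begin{introthm}[Theorem \ref{thm:main}]\label{thmB}
For every nonempty finite simplicial complex $\Delta$, some two-sided quotient of a symmetric group has an open interval that is homotopy equivalent to an iterated suspension of $\Delta$.
\end{introthm}

In particular, every integer is a value of the M\"obius function, and arbitrary torsion occurs in homology. So even shellability in the nonpure sense fails. These intervals also occur in the degeneration order of equioriented type $A$ quivers, and in the KR posets for $\GL_{2n}$ with minuscule $\mu$ (\S\ref{sec:KR}).

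The twisted Bruhat order needs a separate argument.

\begin{introthm}[Theorem \ref{thm:EO}]\label{thmC}
The poset of EKOR strata for $\GL_8$ and $\mu=(1^4,0^4)$ is not Cohen--Macaulay at a suitable parahoric level. The poset of EO strata for $\GL_n$ is not Cohen--Macaulay for suitable $n$ and minuscule $\mu$. In particular, these posets are not shellable.
\end{introthm}

\subsection{Strategy of the proof}
The full Bruhat interval $(u,w)$ is a sphere. After $B(u,w)$ is removed, the projection to minimal representatives retracts what is left onto $(u,w)_D$. Alexander duality then reduces the problem to the study of $B(u,w)$.

The part of a one-sided coset lying below $w$ has a greatest element. For a double coset this fails: one can have $su\le w$ and $ut\le w$, but $sut\not\le w$. In \S\ref{sec:univ} we build permutations from rectangles in the plane, in such a way that the set of pairs $(s,t)$ with this behavior can be prescribed freely. This gives Theorem \ref{thmB}.

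For Theorem \ref{thmC}, we exhibit a disconnected interval in a twisted order on $S_4\times S_4$. We then use de Bruijn graphs to embed this twisted order into an EO poset.

\section{Preliminary}

\subsection{Poset topology}\label{sec:top}
For a finite poset $P$, let $|P|$ be its order complex. Topological terms applied to $P$ refer to $|P|$. The empty complex is the sphere $S^{-1}$, and $\Sigma$ denotes suspension. The value of the M\"obius function at $u<w$ is the reduced Euler characteristic $\tilde\chi$ of the open interval $(u,w)$. A subset of a poset is \emph{convex} if it contains the interval between any two of its comparable elements.

We use the following standard facts. For the first three, see \cite{Bj}.
\begin{enumerate}
\item[(T1)] If $f\colon P\to P$ is order-preserving and $f(x)\le x$ for all $x$, then $P\simeq f(P)$.
\item[(T2)] (Quillen's fiber lemma.) An order-preserving map $f\colon P\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\ge q})$ is contractible for all $q\in Q$.
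\item[(T3)] If $P=A\sqcup C$, then $|P|\setminus|A|$ deformation retracts onto $|C|$.
\item[(T4)] If $P$ is bounded and has at least two elements, then the proper part of $P\times\{0<1\}$ is homeomorphic to the suspension of the proper part of $P$ \cite{Wa}.
\end{enumerate}
Write $Y\sim Y'$ if $\Sigma^pY\simeq\Sigma^qY'$ for some $p,q\ge0$. We use Spanier--Whitehead duality \cite{SW} in the following form.
\begin{enumerate}
\item[(T5)] Let $P=A\sqcup C$ and $P'=A'\sqcup C'$ be partitions into nonempty subposets, where $|P|$ and $|P'|$ are spheres. If $|A|\sim|A'|$, then $|C|\sim|C'|$.
\end{enumerate}
In a shellable poset, pure or not, every open interval is homotopy equivalent to a wedge of spheres. A pure shellable poset is Cohen--Macaulay. In a Cohen--Macaulay poset, every open interval of positive dimension is connected.

\subsection{Cosets and double cosets}
Our reference for Coxeter groups is \cite{BB}. We need two results on Bruhat intervals.

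\begin{theorem}[{\cite{BW82}}]\label{thm:BW}
For $u<w$ in $W$, the open interval $(u,w)$ is a shellable sphere, and hence a PL sphere, of dimension $\ell(w)-\ell(u)-2$.
\end{theorem}

\begin{theorem}[{\cite{Ma}}]\label{thm:max}
Let $I\subseteq S$ and $u\le w$ in $W$. Then $\{z\in W_Iu\mid z\le w\}$ has a greatest element.
\end{theorem}

Fix $I,J\subseteq S$ and put $D={}^IW^J$. Let $p\colon W\to D$ send $z$ to the minimal element of $W_IzW_J$. One computes $p(z)$ by applying the two one-sided projections alternately, and these are order-preserving \cite[Proposition 2.5.1]{BB}. Hence $p$ is order-preserving and $p(z)\le z$. We write $\mu_D$ for the M\"obius function of $D$.

\subsection{The admissible set}\label{sec:adm}
We only need $\GL_{2n}$ with $\mu=(1^n,0^n)$. Let $\tW$ be the group of bijections $f$ of $\BZ$ with $f(i+2n)=f(i)+2n$. Its simple reflections $s_i$ are indexed by $\BZ/2n$ and generate the affine Weyl group $W_{\mathrm{af}}$. The shift $\tau\colon i\mapsto i+n$ has length zero, and $\tau s_i\tau^{-1}=s_{i+n}$. By Kottwitz and Rapoport \cite{KR},
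$$\Adm(\mu)=\{f\in W_{\mathrm{af}}\tau\mid i\le f(i)\le i+2n\text{ for all }i\}.$$
Let $S_n\times S_n$ be the subgroup generated by the $s_i$ with $i\ne0,n$. Its elements move every integer by less than $n$, so
\begin{equation}\label{eq:adm}
(S_n\times S_n)\tau\subseteq\Adm(\mu).
\end{equation}

Let $K$ be a proper subset of the simple reflections. Following \cite{HR}, the \emph{KR poset} of level $K$ is $\Adm(\mu)\cap{}^K\tW^K$ with the Bruhat order. The \emph{EKOR poset} is $\Adm(\mu)\cap{}^K\tW$, where $x\preceq y$ means that $hxh^{-1}\le y$ for some $h\in W_K$. The Frobenius does not appear because the group is split.

\section{Duality for intervals of double cosets}

Throughout this section, $u<w$ are in $D$, $d=\ell(w)-\ell(u)$ and $B=B(u,w)$.

\subsection{The general case}
Since $w\notin W_IuW_J$, we have $B=\{z\in(u,w)\mid p(z)=u\}$. This is an order ideal of $(u,w)$, because $p$ is order-preserving.

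\begin{theorem}\label{thm:dual}
The interval $(u,w)_D$ is homotopy equivalent to $|(u,w)|\setminus|B|$. Moreover,
$$\tilde H_i((u,w)_D;\BZ)\cong\tilde H^{d-3-i}(B;\BZ),\qquad
\mu_D(u,w)=\sum_{z\in W_IuW_J,\ z\le w}(-1)^{\ell(w)-\ell(z)}.$$
\end{theorem}

\begin{proof}
Let $C=(u,w)\setminus B$. For $z\in C$ we have $u<p(z)\le z<w$. So $p$ maps $C$ to itself, with image $(u,w)_D$. The first assertion follows from (T1) and (T3). The formula for homology is Alexander duality in the sphere of Theorem \ref{thm:BW}.

It follows that $\mu_D(u,w)=(-1)^{d-3}\tilde\chi(B)$. As $B$ is an order ideal, Theorem \ref{thm:BW} gives
$$\tilde\chi(B)=-\sum_{z\in B\cup\{u\}}(-1)^{\ell(z)-\ell(u)}.$$
This proves the last formula.
\end{proof}

\begin{remark}
The formula for $\mu_D$ is also an instance of the classical formula for M\"obius functions under a closure operator. Compare the computation for quasiparabolic sets in \cite[\S6]{RV}.
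\end{remark}

\subsection{The case where one side has rank at most one}
After inverting all elements if necessary, we may assume that $|J|\le1$.

\begin{theorem}\label{thm:tame}
Suppose that $|J|\le1$.
\begin{enumerate}
\item If $su\not\le w$ for all $s\in I$ and $ut\not\le w$ for all $t\in J$, then $(u,w)_D\simeq S^{d-2}$.
\item Suppose that $J=\{t\}$ and $ut\le w$. If $su\le w$ for some $s\in I$, and $sut\not\le w$ for all $s\in I$, then $(u,w)_D\simeq S^{d-3}$.
\item In all other cases, $(u,w)_D$ is contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis of (1) says that $B$ is empty, so (1) follows from Theorem \ref{thm:dual}. Assume that $B$ is nonempty. By Theorem \ref{thm:max}, there is a greatest element $au$ of $W_Iu$ below $w$. If $B\subseteq W_Iu$, then $B=(u,au]$ is a cone.

Otherwise $J=\{t\}$, $ut\le w$ and $ut\notin W_Iu$. By Deodhar's lemma, $ut$ is minimal in $W_Iut$. Let $a'ut$ be the greatest element of $W_Iut$ below $w$. Then $a'u\le w$, so $a'\le a$. For $b\in W_I$ we have $bu<but$, and the lifting property shows that $bu\le a'ut$ if and only if $bu\le a'u$. Thus $B$ is the union of the order ideals $(u,au]$ and $(u,a'ut]$, whose intersection is $(u,a'u]$.

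If $a'\ne1$, then $L=|(u,a'u]|$ is a cone, hence collapsible. The cone $|(u,a'ut]|$ collapses onto the cone over $L$ with apex $a'ut$, and then onto $L$. So $|B|$ collapses onto the cone $|(u,au]|$. If $a'=a=1$, then $B$ is a point. If $a'=1\ne a$, then $|B|$ is the disjoint union of a cone and a point.

The last situation is exactly (2). Indeed, the hypothesis of (2) excludes $ut\in W_Iu$, since $ut=su$ would give $sut=u\le w$.

So $|B|$ has two collapsible components in case (2), and is collapsible in case (3). For $d=2$ the assertion is now clear. For $d\ge3$, a regular neighborhood of a collapsible subcomplex of the PL sphere $|(u,w)|$ is a PL ball. The closure of the complement of one such ball is a ball, and that of two disjoint such balls is $S^{d-3}\times[0,1]$; see \cite[Chapter 3]{RS}. We conclude by Theorem \ref{thm:dual}.
\end{proof}

\section{Universality in the symmetric group}\label{sec:univ}

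\subsection{Permutations from rectangles}
Let $\mathcal Q$ be a finite set of rectangles $[x_1,x_2)\times[y_1,y_2)$ in the plane. Assume that the numbers $x_1,x_2$ of all the rectangles are pairwise distinct, and likewise the numbers $y_1,y_2$. Put $n=2|\mathcal Q|$.

For $T\subseteq\mathcal Q$, mark the corners $(x_1,y_1)$ and $(x_2,y_2)$ of each rectangle not in $T$. Mark the corners $(x_1,y_2)$ and $(x_2,y_1)$ of each rectangle in $T$. Number the coordinates on each axis by $1,\dots,n$ in increasing order. The marked points then form the graph of a permutation $\pi_T\in S_n$.

\begin{lemma}\label{lem:rect}
We have $\pi_T\le\pi_{T'}$ if and only if $\sum_{Q\in T}1_Q\le\sum_{Q\in T'}1_Q$ as functions on the plane.
\end{lemma}

\begin{proof}
Let $r_T(x,y)$ be the number of marked points $(x',y')$ with $x'\le x$ and $y'\le y$. By the rank criterion \cite[Theorem 2.1.5]{BB}, we have $\pi_T\le\pi_{T'}$ if and only if $r_T\ge r_{T'}$. Adding a rectangle $Q$ to $T$ lowers $r_T$ by the indicator function $1_Q$. Hence $r_T=r_\emptyset-\sum_{Q\in T}1_Q$.
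\end{proof}

\subsection{The construction}\label{sec:constr}
Let $\Delta$ be a nonempty simplicial complex with vertices $1,\dots,a$ and facets $F_1,\dots,F_b$. Put $R=\{(i,j)\mid i\in F_j\}$. Choose pairwise distinct numbers $\varepsilon_{ij}\in(\frac14,\frac12)$ for $(i,j)\in R$. Let $\mathcal Q$ consist of the rectangles
\begin{align*}
V_i&=[i-\tfrac14,\,i+\tfrac14)\times[-i,\,b+i) &&(1\le i\le a),\\
H_j&=[-j,\,a+j)\times[j-\tfrac14,\,j+\tfrac14) &&(1\le j\le b),\\
C_{ij}&=[i-\varepsilon_{ij},\,i+\varepsilon_{ij})\times[j-\varepsilon_{ij},\,j+\varepsilon_{ij}) &&((i,j)\in R),\\
E&=[-a-b-1,\,a+b+1)^2.
\end{align*}
The coordinates are distinct as required, and $n=2(1+a+b+|R|)$. The vertical strips $V_i$ are pairwise disjoint, and so are the horizontal strips $H_j$. All strips lie in $E$. The square $C_{ij}$ contains the crossing $V_i\cap H_j$ and meets no other crossing.

The two $x$-coordinates of $V_i$ are consecutive among all $x$-coordinates. Hence there is a simple transposition $t_i$ such that, for every $T$, right multiplication of $\pi_T$ by $t_i$ adds $V_i$ to $T$ or removes it. Likewise there is a simple transposition $t'_j$ such that left multiplication by $t'_j$ adds or removes $H_j$. Set
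$$I=\{t'_1,\dots,t'_b\},\qquad J=\{t_1,\dots,t_a\},\qquad u=\pi_\emptyset,\qquad w=\pi_{\{E\}\cup\{C_{ij}\mid(i,j)\in R\}}.$$
By Lemma \ref{lem:rect}, $u<w$. Also, neither $u$ nor $w$ has a left descent in $I$ or a right descent in $J$. So $u,w\in D={}^I(S_n)^J$.

\begin{lemma}\label{lem:B}
The poset $B(u,w)$ is isomorphic to the poset $\Lambda$ of pairs $(A,A')\ne(\emptyset,\emptyset)$ with $A\subseteq\{1,\dots,a\}$, $A'\subseteq\{1,\dots,b\}$ and $A\times A'\subseteq R$, ordered by inclusion.
\end{lemma}

\begin{proof}
The double coset of $u$ consists of the $\pi_T$ with $T=\{V_i\mid i\in A\}\cup\{H_j\mid j\in A'\}$, for arbitrary $A$ and $A'$. Each strip contains a point lying in no other strip. So by Lemma \ref{lem:rect}, the Bruhat order on this double coset is the inclusion order on pairs $(A,A')$.

The function $\sum_{Q\in T}1_Q$ is supported in $E$. It equals $2$ on the crossings $V_i\cap H_j$ with $(i,j)\in A\times A'$, and is at most $1$ elsewhere. On $V_i\cap H_j$, the function $1_E+\sum_{(k,l)\in R}1_{C_{kl}}$ equals $2$ if $(i,j)\in R$, and $1$ otherwise. Hence $\pi_T\le w$ if and only if $A\times A'\subseteq R$.
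\end{proof}

The poset $\Lambda$ is the face poset of the independence complex of a bipartite graph. Its homotopy type is known (see \cite{NR}), and we include the short proof.

\begin{lemma}\label{lem:susp}
We have $\Lambda\simeq\Sigma\Delta$.
\end{lemma}

\begin{proof}
Let $\Lambda_1$ and $\Lambda_2$ be the subposets defined by $A\ne\emptyset$ and by $A'\ne\emptyset$ respectively. Both are upward closed, so $|\Lambda|=|\Lambda_1|\cup|\Lambda_2|$. The map $(A,A')\mapsto(A,\emptyset)$ sends $\Lambda_1$ onto the face poset of a simplex. So $\Lambda_1$ is contractible by (T1), and so is $\Lambda_2$ by symmetry. Hence $\Lambda\simeq\Sigma(\Lambda_1\cap\Lambda_2)$.

Consider the map $(A,A')\mapsto A$ from $\Lambda_1\cap\Lambda_2$ to the poset of nonempty faces of $\Delta$. Fix a nonempty face $A_0$. On the set of pairs in $\Lambda_1\cap\Lambda_2$ with $A\supseteq A_0$, apply (T1) to the map $(A,A')\mapsto(A_0,A')$. The image has the greatest element $(A_0,\{j\mid A_0\subseteq F_j\})$, so this set is contractible. By (T2), $\Lambda_1\cap\Lambda_2\simeq\Delta$.
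\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Delta$ be a nonempty finite simplicial complex.
\begin{enumerate}
\item For the interval constructed in \S\ref{sec:constr} and $d=\ell(w)-\ell(u)$, we have
$$\tilde H_i((u,w)_D;\BZ)\cong\tilde H^{d-4-i}(\Delta;\BZ),\qquad\mu_D(u,w)=(-1)^d\tilde\chi(\Delta).$$
\item For all sufficiently large $q$, the space $\Sigma^q\Delta$ is homotopy equivalent to an open interval in a two-sided quotient of a symmetric group.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm:dual} and Lemmas \ref{lem:B} and \ref{lem:susp}.

For (2), embed $\Delta$ as a proper subcomplex of the boundary of a simplex. Let $\Delta^*$ be the order complex of the poset of those faces of this boundary that are not in $\Delta$. Apply the construction of \S\ref{sec:constr} to $\Delta^*$. Then $B(u,w)\simeq\Sigma\Delta^*$. The complement of $B(u,w)$ in $(u,w)$ is nonempty, as it contains $\pi_{\{E\}}$. By (T5) and Theorem \ref{thm:dual}, $(u,w)_D\sim\Delta$. So for every large $q$ there is $r\ge0$ with $\Sigma^r(u,w)_D\simeq\Sigma^q\Delta$.

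Now regard $u,w,I,J$ as lying in $S_{n+2r}$, and put $w'=ws_{n+1}s_{n+3}\cdots s_{n+2r-1}$. The closed interval from $u$ to $w'$ in ${}^I(S_{n+2r})^J$ is $[u,w]_D\times\{0<1\}^r$. By (T4), its proper part is homeomorphic to $\Sigma^r(u,w)_D$.
\end{proof}

\begin{corollary}\label{cor:mobius}
For two-sided quotients of symmetric groups, the following hold.
\begin{enumerate}
\item Every integer is a value of the M\"obius function.
\item Every finitely generated abelian group is a reduced homology group of an open interval. In particular, these posets need not be shellable, even in the nonpure sense.
\item Computing $\mu_D(u,w)$ from $(n,I,J,u,w)$ is $\#P$-hard.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Delta$ consists of $m$ points, then Theorem \ref{thm:main}(1) gives $|\mu_D(u,w)|=m-1$ in $S_{6m+2}$. One suspension, as in the proof above, changes the sign. This proves (1). Part (2) follows from Theorem \ref{thm:main}(2). The construction of \S\ref{sec:constr} takes polynomial time, and computing $\tilde\chi(\Delta)$ from the list of facets is $\#P$-hard \cite{RSC}. This proves (3).
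\end{proof}

For example, the six-vertex triangulation of the real projective plane gives an interval in a two-sided quotient of $S_{94}$ whose only nonzero reduced integral homology group is $\BZ/2$.

\section{Quiver orbits and Kottwitz--Rapoport strata}\label{sec:KR}

\subsection{Degenerations of quiver representations}
The orbits of representations of an equioriented type $A$ quiver with a fixed dimension vector are ordered by inclusion of closures. Up to reversal, this is Zelevinsky's order on multisegments \cite{Ze}.

\begin{corollary}
Every interval in a two-sided quotient of a symmetric group is an interval in such a degeneration order. Hence Theorem \ref{thm:main}(2) and Corollary \ref{cor:mobius} hold for these orders.
\end{corollary}

\begin{proof}
Consider representations $M_1\to\cdots\to M_k\to\cdots\to M_l$ with $\dim M_k=n$. Those in which the maps before $M_k$ are injective and the maps after $M_k$ are surjective form an open union of orbits. Taking images and kernels in $M_k$ identifies its quotient by $\prod_{i\ne k}\GL(M_i)$ with a product of two partial flag varieties. Their types can be chosen to be $I$ and $J$. So the orbits in this open set form a copy of ${}^I(S_n)^J$, which is upward closed in the degeneration order.
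\end{proof}

\subsection{Kottwitz--Rapoport strata}

\begin{corollary}
Every interval of ${}^I(S_n)^J$ is an interval of the KR poset for $\GL_{2n}$, $\mu=(1^n,0^n)$ and a suitable level $K$. Hence Theorem \ref{thm:main}(2) and Corollary \ref{cor:mobius} hold for these posets.
\end{corollary}

\begin{proof}
Identify $S_n$ with the first factor of $S_n\times S_n$, and put $K=I\cup\tau J\tau^{-1}$. By \eqref{eq:adm}, the map $v\mapsto v\tau$ identifies $S_n$ with an order ideal of $\Adm(\mu)$. The element $v\tau$ has the same left descents as $v$. Its right descents are those of $v$ shifted by $n$. So $v\tau\in{}^K\tW^K$ if and only if $v\in{}^I(S_n)^J$.
\end{proof}

\section{EKOR strata and Ekedahl--Oort strata}

\subsection{Twisted Bruhat orders}
It is convenient to encode twisted orders by graphs.

\begin{definition}
A \emph{flow} $\Gamma$ is a finite directed graph without isolated vertices, with loops and multiple edges allowed, together with the following data.
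\begin{itemize}
\item Each edge $e$ has a positive integer weight $m_e$. At each vertex $v$, the incoming weights and the outgoing weights have the same sum $n_v$.
\item At each vertex, the incoming edges are totally ordered, and so are the outgoing edges.
\end{itemize}
\end{definition}

Put $W_\Gamma=\prod_vS_{n_v}$ and $H_\Gamma=\prod_eS_{m_e}$. The outgoing edges at $v$, in their order, divide $\{1,\dots,n_v\}$ into consecutive blocks. This gives an embedding $\lambda\colon H_\Gamma\to W_\Gamma$ onto a standard parabolic subgroup. The incoming edges give a second such embedding $\rho$. Let $H_\Gamma$ act on $W_\Gamma$ by $h\cdot x=\lambda(h)\,x\,\rho(h)^{-1}$.

Let $X_\Gamma$ be the set of minimal representatives of $\lambda(H_\Gamma)\backslash W_\Gamma$. For $x,y\in X_\Gamma$, define
$$x\preceq y\iff h\cdot x\le y\text{ for some }h\in H_\Gamma.$$
This is a partial order, by He \cite{He} and Pink--Wedhorn--Ziegler \cite{PWZ}. In particular, an orbit contains at most one element of $X_\Gamma$. For $x\in X_\Gamma$ we have $\ell(\lambda(h)x)=\ell(h)+\ell(x)$. Therefore
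\begin{equation}\label{eq:length}
\ell(h\cdot x)-\ell(x)\in2\BZ_{\ge0},
\end{equation}
and $x\prec y$ implies $\ell(x)<\ell(y)$.

Let $\EO(n_0,n_1)$ be the poset $X_\Gamma$ for the flow with one vertex and two loops of weights $n_0,n_1$, whose incoming and outgoing orders are opposite. This is the closure order of the EO strata for $\GL_{n_0+n_1}$ and $\mu=(1^{n_0},0^{n_1})$; see \cite{PWZ,VW}.

\subsection{A disconnected interval}
Let $\Gamma_0$ have two vertices. Three edges, of weights $1,2,1$, go from the first vertex to the second, and two edges, of weights $2,2$, go back. Each family of edges has the same order at both ends.

Then $W_{\Gamma_0}=S_4\times S_4$. We write elements of $S_4$ as words in the letters $1,2,3$, which stand for the simple reflections, and we write $\varnothing$ for the identity. The action is
\begin{equation}\label{eq:action}
(y,z)\longmapsto(ayb,\,bza),\qquad a\in\{\varnothing,2\},\quad b\in\{\varnothing,1,3,13\}.
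\end{equation}
A pair $(y,z)$ lies in $X_{\Gamma_0}$ if and only if $2$ is not a left descent of $y$, and neither $1$ nor $3$ is a left descent of $z$.

\begin{proposition}\label{prop:disc}
Let $u=(13,2)$ and $w=(132,213)$. The open interval between $u$ and $w$ in $X_{\Gamma_0}$ has at least two connected components of dimension one.
\end{proposition}

\begin{proof}
The orbit of $u$ consists of
\begin{equation}\label{eq:orbit}
(13,2),\ (3,12),\ (1,32),\ (\varnothing,132),\ (213,\varnothing),\ (23,1),\ (21,3),\ (2,13).
\end{equation}
Let $u\prec x\prec w$. Then $\ell(x)\in\{4,5\}$, and the orbit of $x$ contains some $x'<w$. By \eqref{eq:length}, $\ell(x')=\ell(x)$.

There are $15$ elements $x'<w$ of length $4$. The table lists them up to the symmetry $1\leftrightarrow3$, together with the element $x\in X_{\Gamma_0}$ of the same orbit. The last column is read off from \eqref{eq:orbit}.
$$\begin{array}{c|c|c}
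x'&x&u\preceq x\\\hline
(132,2)&(132,2)&\text{yes}\\
(13,21)&(13,21)&\text{yes}\\
(12,13)&(123,2)&\text{yes}\\
(2,213)&(\varnothing,2132)&\text{yes}\\
(132,3)&(1323,\varnothing)&\text{no}\\
(13,13)&(\varnothing,\varnothing)&\text{no}\\
(12,21)&(12,21)&\text{no}\\
(12,23)&(12,23)&\text{no}\\
(1,213)&(1,213)&\text{no}
\end{array}$$
In particular, the $15$ elements lie in distinct orbits.

There are six elements $x'<w$ of length $5$. Five of them lie in $X_{\Gamma_0}$. The sixth is $(132,13)$, whose orbit contains $(13213,\varnothing)\in X_{\Gamma_0}$. Each of these six elements of $X_{\Gamma_0}$ lies above a member of \eqref{eq:orbit}. Thus the open interval is the union of
\begin{align*}
C_1&=\{(132,2),\,(13,21),\,(13,23);\ (132,21),\,(132,23),\,(13,213)\},\\
C_2&=\{(\varnothing,2132),\,(123,2),\,(321,2);\ (12,213),\,(32,213),\,(13213,\varnothing)\}.
\end{align*}

We check that there is no relation $x\prec y$ between $C_1$ and $C_2$. Suppose first that $y\ne(13213,\varnothing)$. Then $y<w$. So $x\prec y$ if and only if $x'<y$, where $x'$ is the unique element below $w$ in the orbit of $x$. None of $(132,2)$, $(13,21)$, $(13,23)$ lies below $(12,213)$ or $(32,213)$. None of $(2,213)$, $(12,13)$, $(32,13)$ lies below $(132,21)$, $(132,23)$ or $(13,213)$.

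Now let $y=(13213,\varnothing)$. In the orbits of the three elements of length $4$ in $C_1$, the only pair with trivial second component is $(2132,\varnothing)$. Every reduced word for $2132$ contains the letter $2$ twice, so $2132\not\le13213$.

Finally, $(132,2)\prec(132,21)$ in $C_1$, and $(123,2)\prec(12,213)$ in $C_2$.
\end{proof}

\subsection{Operations on flows}

\begin{lemma}\label{lem:contract}
Let $e$ be an edge of $\Gamma$ from $v$ to $v'\ne v$. Assume that $e$ is the only edge leaving $v$, or the only edge entering $v'$. Let $\Gamma'$ be obtained by contracting $e$. In the first case, the edges entering $v$ take the place of $e$ in the incoming order at $v'$. In the second case, the edges leaving $v'$ take the place of $e$ in the outgoing order at $v$. Then $X_\Gamma\cong X_{\Gamma'}$.
\end{lemma}

\begin{proof}
We have $H_\Gamma=H_{\Gamma'}\times S_{m_e}$, and we write $h=(h',h_e)$ accordingly.

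In the first case, the elements of $X_\Gamma$ have trivial $v$-component, and omitting this component identifies $X_\Gamma$ with $X_{\Gamma'}$. An inequality $h\cdot x\le y$ forces $h_e=\rho(h)_v$. With this value of $h_e$, it becomes the inequality $h'\cdot x\le y$ for $\Gamma'$.

In the second case, regard $S_{n_{v'}}=S_{m_e}$ as a standard parabolic subgroup of $S_{n_v}$ via $\lambda$. For $x\in W_\Gamma$, let $\bar x\in W_{\Gamma'}$ have component $x_{v'}x_v$ at the contracted vertex, and the same components as $x$ elsewhere. By transitivity of minimal coset representatives, $x\mapsto\bar x$ is a bijection $X_\Gamma\to X_{\Gamma'}$. Moreover, the product $x_{v'}x_v$ is reduced for $x\in X_\Gamma$.

Since $S_{m_e}$ commutes with the other outgoing blocks at $v$, we have $\overline{h\cdot x}=h'\cdot\bar x$. As $h_e$ varies, $h\cdot x$ runs through the whole fiber over $h'\cdot\bar x$. Let $y\in X_\Gamma$. By the subword property, an element of $W_{\Gamma'}$ lies below $\bar y$ if and only if some element of its fiber lies below $y$. Hence $x\preceq y$ if and only if $\bar x\preceq\bar y$.
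\end{proof}

Suppose that a nonnegative integer $m_{ef}$ is given for each path $(e,f)$ of length two in $\Gamma$, such that $\sum_fm_{ef}=m_e$ and $\sum_em_{ef}=m_f$. Define the \emph{derived flow} $\Gamma'$ as follows. Its vertices are the edges of $\Gamma$. It has an edge from $e$ to $f$, of weight $m_{ef}$, whenever $m_{ef}>0$. The edges leaving $e$ are ordered according to the outgoing order of the edges $f$. The edges entering $f$ are ordered according to the incoming order of the edges $e$.

The next lemma is the type $A$ case of an inductive step which goes back to B\'edard \cite{Be}; see also \cite{He} and \cite[\S4]{PWZ}.

\begin{lemma}\label{lem:derive}
If $\Gamma'$ is a derived flow of $\Gamma$, then $X_{\Gamma'}$ is isomorphic to a convex subset of $X_\Gamma$.
\end{lemma}

\begin{proof}
Put $H=H_\Gamma=W_{\Gamma'}$, and let $\lambda',\rho'$ be the two embeddings for $\Gamma'$. Let $x\in W_\Gamma$ be the minimal element of the double coset in $\lambda(H)\backslash W_\Gamma/\rho(H)$ whose elements send $m_{ef}$ points of the incoming block $e$ to the outgoing block $f$. Then $x$ is increasing on incoming blocks, and $x^{-1}$ is increasing on outgoing blocks. It follows that $\lambda(h)x\in x\rho(H)$ if and only if $h=\rho'(h')$ for some $h'\in H_{\Gamma'}$, and that in this case
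$$\lambda(h)x=x\rho(\lambda'(h')).$$
It also follows that the elements of $X_\Gamma$ in this double coset are the $x\rho(y)$ with $y\in X_{\Gamma'}$. They form a convex subset, because the projection from $X_\Gamma$ to double cosets is order-preserving.

Let $y,z\in X_{\Gamma'}$ and suppose that $h\cdot(x\rho(y))\le x\rho(z)$. The minimal element of $\lambda(h)x\rho(H)$ is then at most $x$ and lies in the double coset of $x$, so it equals $x$. Thus $h=\rho'(h')$. For $h$ of this form we have $h\cdot(x\rho(y))=x\rho(h'\cdot y)$, and the inequality is equivalent to $h'\cdot y\le z$.
\end{proof}

\subsection{Embedding into an Ekedahl--Oort poset}

\begin{proposition}\label{prop:embed}
For every flow $\Gamma$, the poset $X_\Gamma$ is isomorphic to a convex subset of some $\EO(n_0,n_1)$.
\end{proposition}

\begin{proof}
The de Bruijn graph of order $k$ has the binary words of length $k$ as vertices. Its edges are the binary words of length $k+1$, each directed from its prefix to its suffix. Order outgoing edges by their last letter, with $0<1$, and incoming edges by their first letter, with $1<0$.

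Consider a flow on a subgraph of the de Bruijn graph of order $k\ge1$, with these orders. Its vertex weights $n_v$ are the edge weights of a flow on a subgraph of the de Bruijn graph of order $k-1$. The first flow is a derived flow of the second. For $k=0$ we obtain the flow defining an EO poset. By Lemma \ref{lem:derive}, the proposition holds for all these flows.

By Lemma \ref{lem:contract}, we may split vertices of $\Gamma$ and so assume that all indegrees and outdegrees are at most two. We may also subdivide edges. It thus suffices to embed a subdivision of $\Gamma$ into a de Bruijn graph, respecting the orders.

Choose letters $a_e,b_e\in\{0,1\}$ for each edge $e$. We require that the $a_e$ distinguish the edges leaving each vertex, that the $b_e$ distinguish the edges entering it, and that both do so in the prescribed order. For each vertex $v$, choose a binary word $U_v$ of length $k$, independently and uniformly at random. To an edge $e$ from $v$ to $v'$ assign the path formed by the successive factors of length $k$ of the word $U_va_eb_eU_{v'}$. Let $U_{e,j}$ be the factor starting at offset $j$, for $1\le j\le k+1$. Give the words $U_v$ offset $0$. We must show that, for some choice, all the $U_v$ and $U_{e,j}$ are distinct.

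Consider two of these words with different offsets. In at least $k-4$ positions, both words have a random letter. These two letters are distinct random variables, since their indices differ. Each random letter occurs in at most two of these comparisons, so at least $(k-4)/3$ comparisons involve pairwise disjoint letters. The two words are therefore equal with probability at most $2^{-(k-4)/3}$.

Now consider $U_{e,j}$ and $U_{f,j}$ with $e\ne f$. Suppose that $j\le k/2$. If $e$ and $f$ have the same source, the words differ because $a_e\ne a_f$. Otherwise they are equal with probability at most $2^{-k/2}$. For $j>k/2$, use the targets and the letters $b_e,b_f$ in the same way, which gives the bound $2^{2-k/2}$. Finally, two words $U_v$ with different $v$ are equal with probability $2^{-k}$.

There are $O(k^2)$ pairs of words. So for large $k$ all the words are distinct with positive probability.
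\end{proof}

\begin{theorem}\label{thm:EO}
The following posets are not Cohen--Macaulay over any field, and are not shellable.
\begin{enumerate}
\item The EKOR poset for $\GL_8$, $\mu=(1^4,0^4)$ and $K=\{s_2,s_5,s_7\}$.
\item The poset $\EO(n_0,n_1)$ for suitable $n_0,n_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:adm}, $(S_4\times S_4)\tau$ is a Bruhat order ideal of $\Adm(\mu)$. Conjugation by $\tau$ exchanges the two factors. So this ideal is stable under conjugation by $W_K$, which acts on it by \eqref{eq:action}. Hence $X_{\Gamma_0}$ is an order ideal of the poset in (1). By Proposition \ref{prop:embed}, it is also a convex subset of some $\EO(n_0,n_1)$.

Both posets therefore contain the open interval of Proposition \ref{prop:disc}. This interval is neither Cohen--Macaulay nor shellable, and both properties pass to intervals.
\end{proof}

\subsection{Further questions}
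Theorem \ref{thm:main} concerns homotopy types up to suspension. We do not know which fundamental groups occur for open intervals in two-sided quotients. For the twisted orders $X_\Gamma$, we do not know whether the homology of an open interval can have torsion.

\end{document}
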